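\documentclass[11pt,letterpaper,reqno]{amsart}

\title{Reducing Forms and the Solutions of the Nonholonomic Hamilton--Jacobi Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amsthm,amssymb,paralist}
\usepackage[margin=1in]{geometry}
\usepackage[numbers,sort&compress]{natbib}
\usepackage[colorlinks=false]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\dD}{d_{\mathcal{D}}}
\newcommand{\eps}{\epsilon}
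\newcommand{\defeq}{\mathrel{\mathop:}=}
\DeclareMathOperator{\hl}{hl}
\DeclareMathOperator{\ver}{ver}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\begin{abstract}
Ohsawa, Fernandez, Bloch, and Zenkov constructed solutions of the nonholonomic Hamilton--Jacobi equation for Chaplygin systems that satisfy a sufficient condition for Hamiltonization.
We extend their theorem beyond Chaplygin systems by replacing the reducing multiplier with a one-form.
The reduced equation is then of contact type, and no invariant measure is required.
We also prove a converse.
For a generic invariant potential, a single local $C^{1}$ solution, invariant or not, forces such a one-form to exist, provided that the admissible velocities span at least three directions in shape space.
With one or two directions there is exactly one more solvable class, which we identify.
Finally, for a bracket-generating Chaplygin system with at least three degrees of freedom and a generic invariant potential, every solution is locally given by the original formula.
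\end{abstract}

\maketitle

\section{Introduction}
\subsection{Background and Motivation}
Consider a mechanical system on a manifold $Q$ with Hamiltonian $H$, constraint distribution $\D \subset TQ$, and constrained momentum space $\M \subset T^{*}Q$.
\citet{IgLeMa2008} and \citet{OhBl2009} showed how to obtain its trajectories from a section $\gamma$ of $\M$ that satisfies the {\em nonholonomic Hamilton--Jacobi equation}
\begin{equation}
  \label{eq:NHHJ}
  H \circ \gamma = E, \qquad d\gamma|_{\D\times\D} = 0.
\end{equation}
In this paper, a {\em solution} is a $C^{1}$ section of $\M$ over a nonempty open subset of $Q$ that satisfies Eq.~\eqref{eq:NHHJ} for some constant $E$.

\citet{OFBZ2011} gave a systematic way of finding solutions for Chaplygin systems, that is, for systems with a symmetry group $G$ whose orbits are complementary to $\D$.
The reduced dynamics on $T^{*}\bar{Q}$, $\bar{Q} = Q/G$, is governed by a two-form $-d\bar{\Theta} - \Xi$, where $\bar{\Theta}$ is the canonical one-form and $\Xi$ pairs the momentum map with the curvature of $\D$.
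Suppose that a nowhere-vanishing function $f$ on $\bar{Q}$ satisfies
\begin{equation}
  \label{eq:f}
  df \wedge \bar{\Theta} = f\,\Xi,
\end{equation}
and let $\hl^{\M}$ be the horizontal lift of covectors to $\M$.
Their main result \cite[Theorem~4.1]{OFBZ2011} says that
\begin{equation}
  \label{eq:OFBZ}
  \gamma = \hl^{\M}( d\bar{W}/f )
\end{equation}
is a solution whenever the function $\bar{W}$ on $\bar{Q}$ solves the {\em Chaplygin Hamilton--Jacobi equation} $H(\hl^{\M}(d\bar{W}/f)) = E$.

Condition~\eqref{eq:f} goes back to \citet{Ch2008}, \citet{St1989}, and \citet{CaCoLeMa2002}.
\citet{GaMa2020} characterized it by means of the gyroscopic tensor, under the name $\phi$-simplicity, and \citet{BeMe2025} showed by an example that it is not necessary for Hamiltonization.
Equation~\eqref{eq:NHHJ} has been placed in more general frameworks \cite{CaGrMaMaMuRo2010,LeMaMa2010,LeOhSo2012,LeLaLoMa2023}, and \citet{EsLeJiSa2018} reduced it by general symmetry groups.
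These treatments of Eq.~\eqref{eq:NHHJ} characterize solutions and relate them to the dynamics.
To our knowledge, they do not decide when solutions exist.

\subsection{Sufficient vs.~Necessary Conditions}
If $\D$ has rank $r$, then Eq.~\eqref{eq:NHHJ} consists of $1 + r(r-1)/2$ equations for $r$ functions, and so it is overdetermined for $r \ge 3$.
The theorem of \cite{OFBZ2011} replaces it by one equation for one function, and it leaves three questions open.
First, does it extend to symmetries that are not of Chaplygin type?
This is the first problem listed at the end of \cite{OFBZ2011}.
Second, can Eq.~\eqref{eq:f} be weakened, for instance to Hamiltonizability, perhaps at the price of a different formula for $\gamma$?
Third, does Eq.~\eqref{eq:OFBZ} give all solutions?
The difficulty in the last two questions is that Eq.~\eqref{eq:NHHJ} is posed on $Q$.
A solution need not be $G$-invariant, and it need not belong to a family of solutions.

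\subsection{Main Results}
Let $G$ be any symmetry group acting freely and properly, and let $k \ge 1$ be the rank of the projection $\D \to T\bar{Q}$.

Theorem~\ref{thm:reduction} answers the first question.
We replace $df/f$ by an invariant section $\vartheta$ of $\M$, which we call a {\em reducing form} and which need not come from $\bar{Q}$.
It reduces Eq.~\eqref{eq:NHHJ} to a scalar first-order equation on $\bar{Q}$ that may contain the unknown function as well as its differential.
When $k = \dim\bar{Q}$, every smooth invariant solution arises locally in this way.
The theorem contains that of \cite{OFBZ2011}, and it applies to the Chaplygin sleigh in any dimension, whose reduced flow preserves no volume form.

Theorem~\ref{thm:existence} answers the second question for generic invariant potentials.
Where $k \ge 3$, a local solution exists if and only if a reducing form exists.
Where $k \le 2$, there is exactly one more solvable class, for which Eq.~\eqref{eq:NHHJ} restricts to a determined system.
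In particular, Hamiltonizability is not enough: the Chaplygin ball in a generic invariant potential has no solution on any open set.

Theorem~\ref{thm:Chaplygin} answers the third question for generic invariant potentials.
For a bracket-generating Chaplygin system with at least three degrees of freedom, every solution is locally of the form~\eqref{eq:OFBZ}, with $f$ satisfying Eq.~\eqref{eq:f}.
Examples show that neither genericity, nor the bracket-generating property, nor the bound on the number of degrees of freedom can be omitted.

The last two proofs start from two known ideas.
We write the overdetermined system as a constrained evolution across level sets, as \citet{EnPe2016} did for Beltrami fields, and we use jet transversality along trajectories, as \citet{ScSt2007} did for Saari's conjecture.
Our main step is to show that, for a generic potential, an identity satisfied by the Cauchy data of one solution survives when the potential is changed and the data are kept.
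A scaling limit then replaces the unknown data by zero, which is invariant.

\subsection{Outline}
Section~\ref{sec:setting} fixes the notation.
Section~\ref{sec:reducing} constructs solutions.
Section~\ref{sec:generic} decides when solutions exist for a generic potential, and Section~\ref{sec:Chaplygin} finds all of them in the Chaplygin case.
Section~\ref{sec:examples} contains the examples, and Appendix~\ref{sec:transversality} proves the transversality lemma.

\section{Nonholonomic Systems with Symmetry}
\label{sec:setting}
\subsection{Equations of Motion}
All data are smooth.
Let $g$ be the kinetic energy metric on $Q$, let $\D$ have rank $r$, and let $P: TQ \to \D$ be the orthogonal projection.
The bundle $\M \defeq g^{\flat}(\D)$ is the annihilator of $\D^{\perp}$, and we identify it with $\D^{*}$ by restriction.
Wedge products of its elements are taken in $\Lambda\D^{*}$.
The Hamiltonian is $H(p) = \frac{1}{2}|p|^{2} + V$.

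For a function $h$ on $Q$ and a section $\gamma$ of $\M$, put $\dD h \defeq dh|_{\D}$, regarded as a section of $\M$, and $\dD\gamma \defeq d\gamma|_{\D\times\D}$.
This is the almost differential of \citet{LeMaMa2010}.
For sections $Y, Z$ of $\D$, we have
\begin{equation}
  \label{eq:dD}
  \dD(h\gamma) = \dD h \wedge \gamma + h\,\dD\gamma,
  \qquad
  \dD^{2}h(Y,Z) = dh\bigl( [Y,Z] - P[Y,Z] \bigr).
\end{equation}

Let $e_{1}, \dots, e_{r}$ be a local orthonormal frame of $\D$ with dual frame $\eps^{1}, \dots, \eps^{r}$ of $\M$.
For $p = \sum p_{a}\eps^{a}$, the Lagrange--d'Alembert equations read
\begin{equation}
  \label{eq:motion}
  \dot{q} = p^{\sharp} \defeq \sum_{a} p_{a}e_{a},
  \qquad
  \sum_{a} \dot{p}_{a}\eps^{a} = -\sum_{a} p_{a}\, i_{\dot{q}}\,\dD\eps^{a} - \dD V.
\end{equation}
They conserve $H$.

\begin{lemma}[cf.~\citet{CaGrMaMaMuRo2010}]
  \label{lem:graph}
  Let $\gamma$ be a $C^{1}$ section of $\M$ with $H \circ \gamma = E$, and let $v \defeq \gamma^{\sharp}$.
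  The graph of $\gamma$ is locally invariant under the flow of Eq.~\eqref{eq:motion} if and only if $i_{v}\dD\gamma = 0$.
\end{lemma}

\begin{proof}
  Write $\gamma = \sum \gamma_{a}\eps^{a}$.
  Since $\sum \gamma_{a}\dD\gamma_{a} = -\dD V$, Eq.~\eqref{eq:dD} gives
  \begin{equation*}
    i_{v}\dD\gamma = \sum_{a} v[\gamma_{a}]\,\eps^{a} + \sum_{a} \gamma_{a}\, i_{v}\dD\eps^{a} + \dD V.
  \end{equation*}
  Now compare with Eq.~\eqref{eq:motion}.
\end{proof}

\subsection{Symmetry}
\label{ssec:symmetry}
Let a Lie group $G$ act freely and properly on $Q$, preserving $g$ and $\D$.
Let $\pi: Q \to \bar{Q} \defeq Q/G$ be the projection and $\bar{n} \defeq \dim\bar{Q}$.
We identify functions on $\bar{Q}$ with their pull-backs and call them {\em basic}.
The potential $V$ is always basic.
Invariant sections of $\M$ are the sections of the vector bundle $\M/G \to \bar{Q}$, and $\dD$ preserves invariance.
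Define the invariant tensors
\begin{equation*}
  \rho \defeq T\pi|_{\D},
  \qquad
  \K(Y,Z) \defeq T\pi\bigl( [Y,Z] - P[Y,Z] \bigr).
\end{equation*}
For a basic function $W$, we then have
\begin{equation}
  \label{eq:basic}
  \dD W = \rho^{*}dW, \qquad \dD^{2}W = \K^{*}dW.
\end{equation}
Let $k(q) \defeq \rank\rho_{q}$.
We assume throughout that $k \ge 1$; where $k = 0$, a basic potential exerts no force.
We assume neither that $k$ is constant nor that $\rho$ is onto.

The system is a {\em Chaplygin system} if each $\rho_{q}$ is an isomorphism.
In that case $\hl^{\M} = \rho^{*}$, the tensor $-\K$ descends to the gyroscopic tensor of \cite{GaMa2020}, and the form $\Xi$ of \cite{OFBZ2011} is the semi-basic two-form whose value at $\xi \in T^{*}\bar{Q}$ is $\langle \xi, \K(\rho^{-1}\cdot, \rho^{-1}\cdot) \rangle$.

We will use the following construction twice.
Let $x$ be a basic function with $\dD x \neq 0$, and suppose that $E > V$ near a point $q_{0}$.
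For $t$ near $x(q_{0})$, consider the trajectories that leave the hypersurface $\{x = t\}$ with momentum $\sqrt{2(E-V)}\,\dD x/|\dD x|$.
They start with $\dot{x} > 0$.
By the inverse function theorem, applied to the flow on $\M/G$, they sweep out the graph of an invariant section $\gamma^{t}$, and $\gamma^{t}(q)$ is smooth for $(q,t)$ near $(q_{0}, x(q_{0}))$.
We call $\gamma^{t}$ the {\em normal flow-out} of $\{x = t\}$.
By Lemma~\ref{lem:graph},
\begin{equation}
  \label{eq:flow-out}
  H \circ \gamma^{t} = E, \qquad i_{v}\dD\gamma^{t} = 0, \qquad v[x] > 0,
  \qquad\text{where } v = (\gamma^{t})^{\sharp}.
\end{equation}

\section{Nonholonomic Hamilton--Jacobi Theory via Reducing Forms}
\label{sec:reducing}
\subsection{The Reduced Hamilton--Jacobi Equation}
\begin{definition}[Reducing Forms]
  A {\em reducing form} on an invariant open set is a smooth invariant section $\vartheta$ of $\M$ such that
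  \begin{equation}
    \label{eq:reducing}
    \K(Y,Z) = \vartheta(Y)\,\rho Z - \vartheta(Z)\,\rho Y \quad\text{for all } Y, Z \in \D,
    \qquad
    \dD\vartheta = 0.
  \end{equation}
\end{definition}

Where $k \ge 2$, the first equation has at most one solution $\vartheta$, so the existence of a reducing form is decided by linear algebra and one differentiation.
By Eqs.~\eqref{eq:dD} and \eqref{eq:basic},
\begin{equation}
  \label{eq:twisted}
  \dD( \dD W + W\vartheta ) = \K^{*}dW - \vartheta \wedge \rho^{*}dW + W\,\dD\vartheta.
\end{equation}
Hence an invariant section $\vartheta$ is a reducing form if and only if the left-hand side vanishes for all basic $W$.
The operator $W \mapsto \dD W + W\vartheta$ is modeled on the Lichnerowicz differential.

\begin{theorem}
  \label{thm:reduction}
  Let $\vartheta$ be a reducing form.
  \begin{enumerate}[(i)]
  \item Let $\alpha$ be a smooth invariant section of $\M$ with $\dD\alpha = 0$, for example $\alpha = 0$, and let $W$ be a smooth basic function.
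    Then
    \begin{equation}
      \label{eq:gamma-W}
      \gamma = \alpha + \rho^{*}dW + W\vartheta
    \end{equation}
    solves Eq.~\eqref{eq:NHHJ} if and only if $W$ solves the following scalar equation on $\bar{Q}$:
    \begin{equation}
      \label{eq:reducedHJ}
      \tfrac{1}{2}\, | \alpha + \rho^{*}dW + W\vartheta |^{2} + V = E.
    \end{equation}
  \item Suppose that $\rho$ is onto, which is automatic if $\D$ is bracket-generating.
    Let $B \subset \bar{Q}$ be a coordinate ball over which $\vartheta$ is defined.
    There is a vector space $\mathcal{A}$ of sections $\alpha$ as in (i), independent of $V$ and $E$ and of dimension at most $r - \bar{n}$, such that every smooth invariant solution over $B$ has the form~\eqref{eq:gamma-W} for a unique $\alpha \in \mathcal{A}$ and a unique $W$ that vanishes at the center of $B$.
  \end{enumerate}
\end{theorem}

\begin{proof}
  (i)~Equation~\eqref{eq:twisted} gives $\dD\gamma = 0$, and Eq.~\eqref{eq:reducedHJ} is $H \circ \gamma = E$.

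  (ii)~For invariant sections $Y, Z$ of $\D$, Eq.~\eqref{eq:reducing} gives
  \begin{equation*}
    [\rho Y, \rho Z] = \rho\bigl( P[Y,Z] + \vartheta(Y)Z - \vartheta(Z)Y \bigr).
  \end{equation*}
  By induction, all iterated brackets of such sections project into $\rho(\D)$.
  So $\rho$ is onto if $\D$ is bracket-generating.

  Choose an invariant frame $X_{1}, \dots, X_{\bar{n}}, Y_{1}, \dots, Y_{r-\bar{n}}$ of $\D$ over $B$ with $\rho X_{i} = \partial/\partial x^{i}$ and $\rho Y_{b} = 0$, and put $X \defeq \sum x^{i}X_{i}$.
  Let $\mathcal{A}$ consist of the smooth invariant sections $\alpha$ with $\dD\alpha = 0$ and $\alpha(X) = 0$.
  For a smooth invariant solution $\gamma$, the section $\gamma - \dD W - W\vartheta$ belongs to $\mathcal{A}$ if and only if $X[W] + \vartheta(X)W = \gamma(X)$.
  On the ray $t \mapsto tx$, after division by $t$, this is the regular linear equation
  \begin{equation*}
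    \frac{dW}{dt} + \sum_{i} x^{i}\vartheta(X_{i})\,W = \sum_{i} x^{i}\gamma(X_{i}).
  \end{equation*}
  It determines a unique smooth function $W$ on $B$ with $W(0) = 0$.

  It remains to bound $\dim\mathcal{A}$.
  For $\alpha \in \mathcal{A}$, the equations $\dD\alpha(X,X_{j}) = 0$ and $\dD\alpha(X,Y_{b}) = 0$ read
  \begin{equation*}
    X[\alpha(X_{j})] + \alpha(X_{j}) = \sum_{i} x^{i}\alpha([X_{i},X_{j}]),
    \qquad
    X[\alpha(Y_{b})] = \sum_{i} x^{i}\alpha([X_{i},Y_{b}]).
  \end{equation*}
  On a ray they give $\frac{d}{dt}(t\,\alpha(X_{j})) = O(t|\alpha|)$ and $\frac{d}{dt}\alpha(Y_{b}) = O(|\alpha|)$.
  If the $r - \bar{n}$ numbers $\alpha(Y_{b})(0)$ vanish, it follows that $|\alpha(tx)| \le \mathrm{const}\int_{0}^{t}|\alpha(t'x)|\,dt'$ for $0 < t \le 1$.
  Then $\alpha = 0$ by Gronwall's inequality.
\end{proof}

\begin{remark}
  \label{rem:Chaplygin}
  For a Chaplygin system, an invariant section has the form $\vartheta = \rho^{*}\bar{\vartheta}$.
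  The first equation in \eqref{eq:reducing} says that $\Xi = \bar{\vartheta} \wedge \bar{\Theta}$, and it implies $\dD\vartheta = \rho^{*}d\bar{\vartheta}$.
  So the reducing forms are locally the forms $\dD f/f$ with $f$ satisfying Eq.~\eqref{eq:f}.
  With $\alpha = 0$ and $\bar{W} = fW$, Eq.~\eqref{eq:gamma-W} becomes Eq.~\eqref{eq:OFBZ}, and part~(i) becomes \cite[Theorem~4.1]{OFBZ2011}.
  The term $\alpha$ plays the role of the momentum shift in the two-stage reduction of \cite[Theorem~7.1]{OFBZ2011}.
  If $\vartheta$ does not vanish on $\ker\rho$, then it is not of the form $\dD f/f$ with $f$ basic.
  Equation~\eqref{eq:reducedHJ} is then a Hamilton--Jacobi equation of contact type (see, e.g., \citet{BrCrTa2017}).
\end{remark}

\subsection{Elementary Systems}
When $k$ is small, there is a second source of solutions.

\begin{definition}[Elementary Systems]
  The system is {\em elementary} on an invariant open set if there exist a basic function $x$ with $\dD x \neq 0$ and an invariant subbundle $\N \subset \M$ containing $\rho^{*}(T^{*}\bar{Q})$ such that $\dD\eta \in \dD x \wedge \N$ for every invariant section $\eta$ of $\N$.
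\end{definition}

\begin{remark}
  \label{rem:elementary}
  Applying the condition to $\eta$ and to $a\eta$ with $a$ basic, we find $\dD x \wedge \dD a \wedge \eta = 0$.
  So an elementary system has $k \le 2$, and $\N = \rho^{*}(T^{*}\bar{Q})$ where $k = 2$.
  Thus, if $k = 2$ identically, the system is locally elementary if and only if $\K(Y,\cdot) = 0$ for all $Y \in \ker\rho$.
  This includes all Chaplygin systems with two degrees of freedom.
\end{remark}

Let $Q_{*}$ be the set of points that have an invariant neighborhood on which the system has a reducing form or is elementary.
It is open and does not depend on $V$.

\begin{proposition}
  \label{prop:sufficient}
  For every basic potential $V$, every $q \in Q_{*}$, and every $E > V(q)$, there is a smooth invariant solution of energy $E$ near $q$.
\end{proposition}

\begin{proof}
  Suppose that there is a reducing form.
  Choose a basic $x$ with $\dD x(q) \neq 0$, and prescribe $W = 0$ and $dW = \sqrt{2(E-V)}\,dx/|\dD x|$ on $\{x = x(q)\}$.
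  These data satisfy Eq.~\eqref{eq:reducedHJ} with $\alpha = 0$ and are noncharacteristic.
  The method of characteristics gives $W$, and Theorem~\ref{thm:reduction} gives $\gamma$.

  Suppose that the system is elementary.
  Take an invariant orthonormal frame whose first members span $\N$.
  For $p \in \N$, the right-hand side of the second equation in \eqref{eq:motion} lies in $\N$, and so $\N$ is invariant under the flow.
  Hence the normal flow-out $\gamma$ of $\{x = x(q)\}$ is an invariant section of $\N$, and $\dD x \wedge \dD\gamma = 0$.
  Contracting with $v$ and using Eq.~\eqref{eq:flow-out}, we obtain $\dD\gamma = 0$.
\end{proof}

\section{Existence of Solutions for Generic Potentials}
\label{sec:generic}
\subsection{A Necessary and Sufficient Condition}
We give $C^{\infty}(\bar{Q})$ the topology of uniform convergence of all derivatives on compact sets.
A property holds for {\em generic} $V$ if it holds on a countable intersection of open dense subsets.
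Such an intersection is dense, by Baire's theorem.

\begin{theorem}[Necessary and Sufficient Condition for Solvability]
  \label{thm:existence}
  For generic $V \in C^{\infty}(\bar{Q})$, the following holds.
  If Eq.~\eqref{eq:NHHJ} has a $C^{1}$ solution on an open set $U$, of any energy and not necessarily invariant, then $Q_{*} \cap U$ is dense in $U$, and there is a reducing form near every point of $U$ at which $k \ge 3$.

  Consequently, an open subset of $Q$ contains the domain of a solution if and only if it meets $Q_{*}$.
\end{theorem}

The proof occupies the rest of this section.
Genericity enters only through Lemma~\ref{lem:transversality}.
We apply it countably many times, to functions that do not depend on $V$, $E$, or the solution.

\subsection{The Equation as a Constrained Evolution}
An {\em adapted chart} consists of local coordinates $(x,y,z)$ on $Q$ and an invariant orthonormal frame of $\M$ such that $(x,y) \in \R \times \R^{\bar{n}-1}$ are coordinates on $\bar{Q}$, $\dD x \neq 0$, and $\eps^{1} = \dD x/|\dD x|$.
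Then $e_{2}, \dots, e_{r}$ are tangent to the level sets of $x$.

We fix a countable family of adapted charts, and use no others, with the following property:
\begin{equation}
  \label{eq:dense}
  \text{for each $q \in Q$, the covectors $dx$ of the charts containing $q$ are dense in $T^{*}_{\pi(q)}\bar{Q}$.}
\end{equation}
To obtain one, apply all rational linear changes of coordinates to a countable atlas of $\bar{Q}$, and cover the set $\{\dD x \neq 0\}$ above each resulting chart by countably many adapted charts.
Since $\rho_{q} \neq 0$, this omits only covectors in a proper subspace.

In an adapted chart, write
\begin{equation*}
  s \defeq (y,z), \qquad
  w \defeq 2(E - V), \qquad
  p = \beta\eps^{1} + \sum_{a \ge 2} \sigma_{a}\eps^{a}.
\end{equation*}
On the part of the energy level where $\beta > 0$, we have $\beta = \sqrt{w - |\sigma|^{2}}$ and $\dot{x} = \beta|\dD x| > 0$.
With $x$ as the time variable, Eq.~\eqref{eq:motion} becomes
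\begin{equation}
  \label{eq:AB}
  \frac{ds}{dx} = A \defeq \frac{ds(p^{\sharp})}{\beta|\dD x|},
  \qquad
  \frac{d\sigma_{a}}{dx} = B_{a} \defeq \frac{ \frac{1}{2}e_{a}[w] - \sum_{c} p_{c}\,\dD\eps^{c}(p^{\sharp},e_{a}) }{\beta|\dD x|}
  \quad (a \ge 2).
\end{equation}
The right-hand sides involve the potential only through $w$ and $\partial_{y}w$.

Let $\gamma$ be a $C^{1}$ section with $H \circ \gamma = E$ and $\beta > 0$ whose graph is locally invariant under the flow.
The flow of Eq.~\eqref{eq:AB} carries the graph of $\sigma(x,\cdot)$ to that of $\sigma(x',\cdot)$, and so its linearization carries tangent spaces to tangent spaces.
Hence the matrix $S \defeq \partial\sigma/\partial s$ satisfies, along each trajectory, the Riccati equation
\begin{equation*}
  \frac{dS}{dx} = B_{s} + B_{\sigma}S - S(A_{s} + A_{\sigma}S),
\end{equation*}
where the derivatives in $s$ act on $w$ as well.
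Altogether, $\zeta_{\gamma} \defeq (x,s,\sigma,S)$ satisfies, along each trajectory, an ordinary differential equation
\begin{equation}
  \label{eq:F}
  \frac{d\zeta}{dx} = F(\zeta, u[w]),
  \qquad
  u[w] \defeq (w, \partial_{y}w, \partial_{y}^{2}w).
\end{equation}

We now regard $u$ as an independent variable, and call it {\em admissible} at $\zeta$ if its first entry exceeds $|\sigma|^{2}$.
The map $F(\zeta,u)$ does not depend on $V$ or $E$.
It is smooth for admissible $u$ and real-analytic in $u$.
The same is true of the function $C_{0}(\zeta,u)$ that collects the quantities
\begin{equation*}
  \dD\gamma(e_{a},e_{b}) = S_{b}\,ds(e_{a}) - S_{a}\,ds(e_{b}) + \sum_{c} p_{c}\,\dD\eps^{c}(e_{a},e_{b})
  \qquad (a, b \ge 2),
\end{equation*}
where $S_{a} = \partial\sigma_{a}/\partial s$.
Finally, for $\lambda > 0$ put $\mu_{\lambda}(x,s,\sigma,S) \defeq (x,s,\lambda\sigma,\lambda S)$.
The formulas above show that
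\begin{equation}
  \label{eq:scaling}
  F(\mu_{\lambda}\zeta, \lambda^{2}u) = \mu_{\lambda}F(\zeta,u),
  \qquad
  C_{0}(\mu_{\lambda}\zeta, \lambda^{2}u) = \lambda\,C_{0}(\zeta,u).
\end{equation}

\begin{lemma}
  \label{lem:moving}
  For generic $V$, every solution $\gamma$ has $\rho(\gamma^{\sharp}) \neq 0$ on a dense open subset of its domain.
\end{lemma}

\begin{proof}
  Otherwise $\beta = 0$ on an open subset of an adapted chart.
  There, for $a \ge 2$,
  \begin{equation*}
    0 = \dD\gamma(e_{1},e_{a}) = e_{1}[\sigma_{a}] + \sum_{b \ge 2} \sigma_{b}\,\dD\eps^{b}(e_{1},e_{a}).
  \end{equation*}
  So along the integral curves of $e_{1}$, parametrized by $x$, the variables $(x,s,\sigma)$ satisfy an ordinary differential equation that does not involve the potential.
  The function $\Phi = w - |\sigma|^{2}$ vanishes along these curves, while $\partial\Phi/\partial w = 1$.
  Lemma~\ref{lem:transversality} excludes this for generic $V$.
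\end{proof}

\subsection{Changing the Potential}
\begin{lemma}
  \label{lem:change}
  Fix an adapted chart and a smooth function $\Phi(\zeta,c,u)$, where $c$ is a finite-dimensional parameter.
  Assume that $\Phi$ is defined for $(\zeta,c)$ in an open set and all admissible $u$, and is real-analytic in $u$.
  For generic $V$, the following holds.
  If $\gamma$ is a solution, $c$ is a constant, and $\beta > 0$ and $\Phi(\zeta_{\gamma}, c, u[w]) = 0$ on an open set, then $\Phi(\zeta_{\gamma}(q), c, u) = 0$ for every $q$ in that set and every admissible $u$.
\end{lemma}

\begin{proof}
  Append $dc/dx = 0$ to Eq.~\eqref{eq:F}, and apply Lemma~\ref{lem:transversality} along the trajectory through $q$.
  All derivatives of $\Phi(\zeta_{\gamma}(q), c, \cdot)$ vanish at $u[w](q)$.
  The admissible $u$ form a half-space, so the claim follows by analyticity.
\end{proof}

On an open subset of an adapted chart, let $\mathcal{S}_{x}$ be the vector space of smooth invariant sections $\eta$ of $\M$ with the following property: every point has a neighborhood on which there are smooth invariant sections $\eta_{0} = \eta, \eta_{1}, \eta_{2}, \dots$ with
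\begin{equation}
  \label{eq:sequence}
  \dD\eta_{j} = \dD x \wedge \eta_{j+1} \qquad (j \ge 0).
\end{equation}
These relations resemble the Godbillon--Vey sequences of foliation theory.
They involve neither the potential nor a solution.

\begin{proposition}
  \label{prop:sequence}
  For generic $V$, the following holds.
  If a solution has $\beta > 0$ on an open subset $U$ of an adapted chart, then $a\,\dD x \in \mathcal{S}_{x}$ on $U$ for every smooth basic function $a$.
\end{proposition}

\begin{proof}
  Define recursively
  \begin{equation*}
    C_{m+1}(\zeta, u_{0}, \dots, u_{m+1}) \defeq \partial_{\zeta}C_{m}(\zeta, u_{0}, \dots, u_{m}) \cdot F(\zeta, u_{m+1}).
  \end{equation*}
  We claim that the solution $\gamma$ satisfies
  \begin{equation}
    \label{eq:Cm-gamma}
    C_{m}(\zeta_{\gamma}(q), u_{0}, \dots, u_{m}) = 0
  \end{equation}
  for all $q \in U$ and all admissible $u_{0}, \dots, u_{m}$.
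  For $m = 0$, this follows from $\dD\gamma = 0$ and Lemma~\ref{lem:change}.
  Suppose that it holds for $m$, and fix $c = (u_{0}, \dots, u_{m})$ admissible at $\zeta_{\gamma}(q)$.
  Then $c$ is admissible at nearby points as well.
  Differentiating Eq.~\eqref{eq:Cm-gamma} along the trajectories gives $C_{m+1}(\zeta_{\gamma}, c, u[w]) = 0$ near $q$, and Lemma~\ref{lem:change} completes the induction.

  Next we eliminate the solution.
  Let $u_{0}, \dots, u_{m}$ have positive first entries.
  For small $\lambda > 0$, the $\lambda^{-2}u_{j}$ are admissible at $\zeta_{\gamma}(q)$.
  By Eq.~\eqref{eq:scaling} and induction, $C_{m}$ scales in the same way as $C_{0}$.
  Hence
  \begin{equation*}
    C_{m}(\mu_{\lambda}\zeta_{\gamma}(q), u_{0}, \dots, u_{m})
    = \lambda\,C_{m}(\zeta_{\gamma}(q), \lambda^{-2}u_{0}, \dots, \lambda^{-2}u_{m}) = 0.
  \end{equation*}
  Letting $\lambda \to 0$, we obtain
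  \begin{equation}
    \label{eq:Cm-zero}
    C_{m}\bigl( (q,0,0), u_{0}, \dots, u_{m} \bigr) = 0 \qquad (q \in U,\ m \ge 0).
  \end{equation}
  This holds on an open set of $(u_{0}, \dots, u_{m})$, so all derivatives with respect to the $u_{j}$ vanish there too.

  Every basic function is a difference of two positive ones, so we may assume that $a > 0$.
  Fix $q_{0} \in U$.
  Near $q_{0}$, let $\gamma^{t}$ be the normal flow-out of $\{x = t\}$ for the auxiliary potential $-\frac{1}{2}a^{2}|\dD x|^{2}$ and the energy $0$.
  On $\{x = t\}$, we have $\gamma^{t} = a\,\dD x$ and hence $\sigma = 0$, $S = 0$.
  Along its trajectories, $\gamma^{t}$ satisfies Eq.~\eqref{eq:F} with $u = u[a^{2}|\dD x|^{2}]$.
  If $\partial^{I}$ is any partial derivative with respect to $u_{0}, \dots, u_{m}$, then along such a trajectory
  \begin{equation*}
    \frac{d}{dx}\,\partial^{I}C_{m}(\zeta, u, \dots, u)
    = \partial^{I}C_{m+1}(\zeta, u, \dots, u) + \sum_{j=0}^{m} \partial_{u_{j}}\partial^{I}C_{m}(\zeta, u, \dots, u) \cdot \frac{du}{dx}.
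  \end{equation*}
  So each derivative of $C_{0}$ along the trajectory is a combination of the $\partial^{I}C_{m}$ with smooth coefficients, and it vanishes at $x = t$ by Eq.~\eqref{eq:Cm-zero}.
  By Eq.~\eqref{eq:flow-out}, the remaining components of $\dD\gamma^{t}$ are
  \begin{equation*}
    \dD\gamma^{t}(e_{1},e_{b}) = -\beta^{-1}\sum_{c \ge 2} \sigma_{c}\,\dD\gamma^{t}(e_{c},e_{b}).
  \end{equation*}
  The trajectories are transverse to the hypersurface $\{x(q) = t\}$ of $Q \times \R$.
  Therefore the smooth map $(q,t) \mapsto \dD\gamma^{t}(q)$ vanishes to infinite order on this hypersurface near $(q_{0},x(q_{0}))$.

  Now define the invariant sections $\eta_{j}(q) \defeq \partial_{t}^{j}\gamma^{t}(q)|_{t = x(q)}$.
  Then $\eta_{0} = a\,\dD x$, and the chain rule gives
  \begin{equation*}
    \dD\eta_{j} = \partial_{t}^{j}(\dD\gamma^{t})\big|_{t = x} + \dD x \wedge \eta_{j+1} = \dD x \wedge \eta_{j+1}. \qedhere
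  \end{equation*}
\end{proof}

In the situation of the proposition, we will use the following two rules:
\begin{enumerate}[(a)]
\item If $\eta \in \mathcal{S}_{x}$, then $\dD x \wedge \dD\eta = 0$.
\item If $\eta \in \mathcal{S}_{x}$ and $\dD\eta = \dD x \wedge \eta'$ with $\eta'$ smooth and invariant, then $\eta' \in \mathcal{S}_{x}$.
\end{enumerate}
The first is clear from Eq.~\eqref{eq:sequence}.
The second holds because $\eta' - \eta_{1}$ is locally a basic multiple of $\dD x$.

\subsection{Identifying the Solvable Systems}
\begin{proof}[Proof of Theorem~\ref{thm:existence}]
  Let $\gamma$ be a solution on $U$ and $v = \gamma^{\sharp}$.
  We show that every nonempty open set $U' \subset U$ meets $Q_{*}$, and we are free to shrink $U'$.
  By Lemma~\ref{lem:moving} and the lower semicontinuity of $k$, we may assume that $\rho v \neq 0$ and that $k$ is constant on $U'$.
  In an adapted chart, $\beta > 0$ means $dx(\rho v) > 0$.
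  So, by Eq.~\eqref{eq:dense}, Proposition~\ref{prop:sequence} applies at each point of $U'$ to a set of covectors $dx$ that is dense in a half-space.

  \smallskip
  \noindent{\em The case $k = 1$.}
  Take one such chart and a sequence~\eqref{eq:sequence} with $\eta_{0} = \dD x$.
  Shrink $U'$ to an open set on which the span $\N$ of all the $\eta_{j}$ has maximal dimension.
  Then $\N$ is an invariant subbundle that contains $\rho^{*}(T^{*}\bar{Q}) = \R\,\dD x$.
  Its invariant sections are locally finite sums $\sum a_{j}\eta_{j}$ with basic $a_{j}$.
  Each $\dD a_{j}$ is a multiple of $\dD x$, and so $\dD(\sum a_{j}\eta_{j}) \in \dD x \wedge \N$.
  The system is elementary.

  \smallskip
  \noindent{\em Construction of $\vartheta$ for $k \ge 2$.}
  Rule~(a) gives $\dD x \wedge \dD^{2}x = 0$.
  Thus, at each point of $U'$, the quadratic map $\xi \mapsto \rho^{*}\xi \wedge \K^{*}\xi$ vanishes on a dense subset of a half-space, and hence identically.
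  By polarization,
  \begin{equation}
    \label{eq:polarized}
    \dD a \wedge \dD^{2}b + \dD b \wedge \dD^{2}a = 0
    \qquad\text{for all basic } a, b.
  \end{equation}
  After shrinking $U'$, choose $k$ adapted charts containing $U'$, each with $\beta > 0$, whose first coordinates $x^{1}, \dots, x^{k}$ have independent differentials $\dD x^{i}$.
  Complete these differentials to an invariant frame of $\M$.
  Write $\dD^{2}x^{i} = \vartheta_{i} \wedge \dD x^{i}$ with $\vartheta_{i}$ invariant.
  Equation~\eqref{eq:polarized} gives
  \begin{equation*}
    (\vartheta_{i} - \vartheta_{j}) \wedge \dD x^{i} \wedge \dD x^{j} = 0.
  \end{equation*}
  So the $l$-th component of $\vartheta_{i}$ in the frame is the same for all $i \neq l$.
  Let $\vartheta$ have this common value as its $l$-th component, for $l = 1, \dots, r$.
  Then $\dD^{2}x^{i} = \vartheta \wedge \dD x^{i}$ for all $i$, and for every basic $a$,
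  \begin{equation}
    \label{eq:adx}
    \dD(a\,\dD x^{i}) = (\dD a + a\vartheta) \wedge \dD x^{i}.
  \end{equation}
  By rule~(b), $\dD a + a\vartheta \in \mathcal{S}_{x^{i}}$.
  By rule~(a), the two-form $\Lambda_{a} \defeq \dD(\dD a + a\vartheta)$ satisfies
  \begin{equation}
    \label{eq:Lambda}
    \dD x^{i} \wedge \Lambda_{a} = 0 \qquad (i = 1, \dots, k).
  \end{equation}

  \smallskip
  \noindent{\em The case $k \ge 3$.}
  A two-form that is divisible by three independent one-forms is zero.
  So $\Lambda_{a} = 0$ for all $a$, and $\vartheta$ is a reducing form by Eq.~\eqref{eq:twisted}.

  \smallskip
  \noindent{\em The case $k = 2$.}
  Equation~\eqref{eq:Lambda} gives $\Lambda_{a} = h_{a}\,\dD x^{1} \wedge \dD x^{2}$ with $h_{a}$ basic.
  By rule~(b), $h_{a}\,\dD x^{2} \in \mathcal{S}_{x^{1}}$.
  Since $\dD h_{a}$ is a combination of $\dD x^{1}$ and $\dD x^{2}$, rule~(a) and Eq.~\eqref{eq:adx} give
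  \begin{equation*}
    h_{a}\;\dD x^{1} \wedge \vartheta \wedge \dD x^{2} = 0.
  \end{equation*}
  On the open set where $\dD x^{1} \wedge \vartheta \wedge \dD x^{2} \neq 0$, all the $\Lambda_{a}$ vanish, and $\vartheta$ is a reducing form.
  If that set is empty, then $\vartheta$ is a section of $\N \defeq \operatorname{span}\{\dD x^{1}, \dD x^{2}\}$, and Eq.~\eqref{eq:adx} shows that the system is elementary.

  \smallskip
  Hence $Q_{*} \cap U$ is dense in $U$.
  On the open subset of $U$ where $k \ge 3$, Eq.~\eqref{eq:reducing} is therefore solvable near a dense set of points.
  There the right-hand side of its first equation defines an injective bundle map $\M \to \Lambda^{2}\D^{*} \otimes \pi^{*}T\bar{Q}$.
  By continuity, $\K$ lies in the image of this map everywhere.
  Its preimage $\vartheta$ is smooth and invariant, and $\dD\vartheta = 0$ by continuity.
  The last assertion of the theorem follows from Proposition~\ref{prop:sufficient}.
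\end{proof}

\section{Equivalence of the Chaplygin H--J and Nonholonomic H--J Equations}
\label{sec:Chaplygin}
For Chaplygin systems, Lemma~\ref{lem:change} also determines the solutions themselves.

\begin{theorem}
  \label{thm:Chaplygin}
  Consider a Chaplygin system with $\bar{n} \ge 3$ and with $\D$ bracket-generating.
  For generic $V \in C^{\infty}(\bar{Q})$, every $C^{1}$ solution $\gamma$ of Eq.~\eqref{eq:NHHJ} has, near each point of its domain, the form
  \begin{equation*}
    \gamma = \hl^{\M}( d\bar{W}/f ),
  \end{equation*}
  where $f$ satisfies Eq.~\eqref{eq:f} and $\bar{W}$ is a $C^{2}$ solution of the Chaplygin Hamilton--Jacobi equation.
  If $\gamma$ is defined on all of $Q$, $G$ is connected, and $H^{1}(\bar{Q};\R) = 0$, then $f$ and $\bar{W}$ exist globally.
\end{theorem}

\begin{proof}
  By Theorem~\ref{thm:existence} and Remark~\ref{rem:Chaplygin}, Eq.~\eqref{eq:f} has a positive solution $f$ near each point of the domain.
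  Let $(x^{i})$ be a chart from a fixed countable atlas of $\bar{Q}$, let $X_{i}$ be the horizontal lift of $\partial/\partial x^{i}$, and put $\varphi_{i} \defeq f\gamma(X_{i})$.
  We have $\gamma = \sum \varphi_{i}\,\dD x^{i}/f$ and $\dD(\dD x^{i}/f) = 0$.
  So the equation $\dD\gamma = 0$ reads
  \begin{equation}
    \label{eq:symmetric}
    X_{i}[\varphi_{j}] = X_{j}[\varphi_{i}].
  \end{equation}
  For a vertical vector $Z \in \ker T\pi$, define $\partial_{Z}\gamma \defeq \sum Z[\gamma_{a}]\,\eps^{a}$, using any invariant frame; the result does not depend on the frame.
  We will show that $\partial_{Z}\gamma = 0$ for all vertical $Z$.
  By continuity and Lemma~\ref{lem:moving}, it suffices to work on the set where $v = \gamma^{\sharp} \neq 0$.
  At each point $q$ of this set, the vectors $e_{1}(q)$ of the adapted charts with $\beta(q) > 0$ are dense in a hemisphere of $\D_{q}$.

  \smallskip
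  \noindent{\em Brackets of length two.}
  Let $\ver$ be the projection onto $\ker T\pi$ along $\D$.
  For $X \in \D_{q}$, define a two-form $\tau_{X}$ on $\D_{q}$, linear in $X$, by
  \begin{equation*}
    \tau_{X}(Y,Y') \defeq (\partial_{\ver[Y,Y']}\gamma)(X).
  \end{equation*}
  The brackets $[X_{i},X_{j}]$ are vertical.
  Summing over the cyclic permutations of $(i,j,l)$ and using Eq.~\eqref{eq:symmetric}, we get
  \begin{equation*}
    \sum_{\rm cyc} [X_{i},X_{j}][\varphi_{l}] = \sum_{\rm cyc} X_{i}\bigl[ X_{j}[\varphi_{l}] - X_{l}[\varphi_{j}] \bigr] = 0.
  \end{equation*}
  This holds in the sense of distributions, and so the continuous function on the left vanishes.
  Since $f$ is basic, the identity says that
  \begin{equation}
    \label{eq:cyclic}
    \sum_{a} \tau_{e_{a}} \wedge \eps^{a} = 0.
  \end{equation}

  Take an adapted chart with $\beta > 0$.
  Vertical vectors are tangent to the level sets of $x$ and annihilate $w$.
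  So the forms $\tau_{e_{a}}$ with $a \ge 2$ are functions of $\zeta_{\gamma}$ alone, whereas differentiating $\beta^{2} + |\sigma|^{2} = w$ gives
  \begin{equation*}
    \tau_{e_{1}} = -\frac{1}{\sqrt{w - |\sigma|^{2}}} \sum_{a \ge 2} \sigma_{a}\tau_{e_{a}}.
  \end{equation*}
  Changing $w$ with $\zeta_{\gamma}$ fixed multiplies $\tau_{e_{1}}$ by an arbitrary positive number and leaves the other $\tau_{e_{a}}$ unchanged.
  By Lemma~\ref{lem:change}, Eq.~\eqref{eq:cyclic} survives this change, and so $\tau_{e_{1}} \wedge \eps^{1} = 0$.
  By density, $\tau_{X} \wedge X^{\flat} = 0$ for all $X \in \D$.
  Polarization gives
  \begin{equation*}
    \tau_{e_{1}} \wedge \eps^{a} + \tau_{e_{a}} \wedge \eps^{1} = 0 \qquad (a \ge 2).
  \end{equation*}
  Applying Lemma~\ref{lem:change} to these identities in the same way, we obtain $\tau_{e_{1}} \wedge \eps^{a} = 0$ for all $a$.
  Since $\bar{n} \ge 3$, this forces $\tau_{e_{1}} = 0$, and then $\tau = 0$ by density.
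  Thus $\partial_{[X_{i},X_{j}]}\gamma = 0$.

  \smallskip
  \noindent{\em Longer brackets.}
  Let $Z$ be an iterated bracket of the $X_{i}$ of length at least two; there are countably many of these, and they are vertical and invariant.
  Assume inductively that $\partial_{Z}\gamma = 0$.
  For an invariant section $X$ of $\D$, the bracket $[X,Z]$ is vertical, and $[aX,Z] = a[X,Z]$ for basic $a$.
  Hence $L(X) \defeq \partial_{[X,Z]}\gamma$ defines a bundle map $L: \D \to \M$.
  We must show that $L = 0$.

  Let $\Gamma$ be the composition of $\gamma$ with the projection $\M \to \M/G$.
  For vertical $Z'$, the condition $\partial_{Z'}\gamma = 0$ is equivalent to $Z' \in \ker T\Gamma$.
  By Lemma~\ref{lem:graph}, $\Gamma$ intertwines the $C^{1}$ flow $\phi_{t}$ of $v$ with the reduced flow.
  Therefore $T\phi_{t}$ preserves $\ker T\Gamma$, and $(\phi_{t}^{*}Z)(q) \in \ker T_{q}\Gamma$ for small $t$.
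  Differentiating at $t = 0$ gives $[v,Z] \in \ker T\Gamma$.
  Since $Z[\gamma_{a}] = 0$, we have $[v,Z] = \sum \gamma_{a}[e_{a},Z]$, and so $L(v) = 0$.

  In an adapted chart with $\beta > 0$, the component $b \ge 2$ of this equation is
  \begin{equation*}
    \sqrt{w - |\sigma|^{2}}\;[e_{1},Z][\sigma_{b}] + \sum_{a \ge 2} \sigma_{a}\,[e_{a},Z][\sigma_{b}] = 0.
  \end{equation*}
  Everything here except $w$ is a function of $\zeta_{\gamma}$.
  Lemma~\ref{lem:change} gives $[e_{1},Z][\sigma_{b}] = 0$, that is, $L(e_{1}) \wedge \eps^{1} = 0$.
  By density, $L(X) \wedge X^{\flat} = 0$ for all $X$, and so at each point $L$ is a scalar multiple of $X \mapsto X^{\flat}$.
  Since $L(v) = 0$ and $v \neq 0$, we conclude that $L = 0$.

  \smallskip
  \noindent{\em Conclusion.}
  Since $\D$ is bracket-generating, the brackets of length at least two span $\ker T\pi$.
  So the $\varphi_{i}$ are locally basic, and Eq.~\eqref{eq:symmetric} says that $\sum \varphi_{i}\,dx^{i}$ is closed.
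  Writing it as $d\bar{W}$ gives the formula for $\gamma$, and $H \circ \gamma = E$ is the Chaplygin Hamilton--Jacobi equation.

  Under the global hypotheses, the local reducing forms agree by uniqueness.
  They define a closed one-form on $\bar{Q}$, which equals $df/f$ for a global positive $f$.
  The fibers of $\pi$ are connected, so $f\gamma$ descends to a closed, and hence exact, one-form on $\bar{Q}$.
\end{proof}

\section{Examples}
\label{sec:examples}
\begin{example}[The Chaplygin sleigh in any dimension]
  Let $Q = \R^{m+1} \times \mathbb{S}^{m} = \{(z,e)\}$ describe a rod with direction $e$, one point $z$ of which can move only along the rod: $\dot{z} = c\,e$ for some $c \in \R$.
  The center of mass is at $z + \ell e$ with $\ell > 0$, and the Lagrangian is
  \begin{equation*}
    \tfrac{1}{2}M|\dot{z} + \ell\dot{e}|^{2} + \tfrac{1}{2}J|\dot{e}|^{2} - V(e).
  \end{equation*}
  For $m = 1$, this is the Chaplygin sleigh, which is treated by a direct computation in \cite{OhBl2009}.
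  Let $G = \R^{m+1}$ act by translations, so that $\bar{Q} = \mathbb{S}^{m}$, $k = m$, and $r = m + 1$.

  Put $I \defeq J + M\ell^{2}$, $\kappa \defeq M\ell/I$, and $\nu \defeq e \cdot dz$.
  The momentum of an admissible velocity is $Mc\,\nu + I\dot{e} \cdot (de + \kappa\,dz)$.
  So $\nu$ is a section of $\M$, and the section $\dD W$ is $dW + \kappa\,\nabla W \cdot dz$, where $\nabla W$ is the gradient on the unit sphere.
  On $\D$ we have $dz = e\,\nu$.
  Also $e \cdot de = 0$ and $e \cdot d(\nabla W) = -dW$.
  Therefore
  \begin{equation*}
    \dD\nu = 0, \qquad \dD^{2}W = \kappa\,\nu \wedge \dD W,
  \end{equation*}
  and $\vartheta = \kappa\nu$ is a reducing form.
  By Theorem~\ref{thm:reduction}, $\gamma = dW + \kappa(\nabla W + We) \cdot dz$ solves Eq.~\eqref{eq:NHHJ} if and only if
  \begin{equation*}
    \frac{1}{2I}|\nabla W|^{2} + \frac{\kappa^{2}}{2M}W^{2} + V = E.
  \end{equation*}

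  Equation~\eqref{eq:motion} gives $\dot{c} = \ell|\dot{e}|^{2}$, and the sublevel sets of the energy in $\M/G$ are compact.
  By Poincar\'e recurrence, the reduced flow preserves no volume form.
  In contrast, a multiplier satisfying Eq.~\eqref{eq:f} always produces an invariant volume form \cite{OFBZ2011}.
\end{example}

\begin{example}[A Hamiltonian Chaplygin system without solutions]
  \label{ex:Beltrami}
  On $Q = \R^{3} \times \R^{3} = \{(x,z)\}$, let
  \begin{equation*}
    \omega \defeq dz - \tfrac{1}{2}\,x \times dx, \qquad \D = \ker\omega, \qquad g = |dx + \omega|^{2} + |\omega|^{2}.
  \end{equation*}
  With the translations in $z$, this is a bracket-generating Chaplygin system.
  The forms $\eps^{i} = dx^{i} + \omega^{i} = \dD x^{i}$ are an orthonormal frame of $\M$, and $\dD\eps^{1} = -\eps^{2} \wedge \eps^{3}$, and cyclically.
  The quadratic term in Eq.~\eqref{eq:motion} vanishes, and the reduced equation is $\ddot{x} = -\nabla V$.
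  So the necessary and sufficient condition for Hamiltonization in \cite{OFBZ2011} holds with $f = 1$, for every $V$.
  However, $\dD x^{1} \wedge \dD^{2}x^{1} \neq 0$, and so there is no reducing form on any open set; compare the example in \cite{BeMe2025}.
  By Theorem~\ref{thm:existence}, for generic $V$ there is no solution on any open set.
\end{example}

\begin{example}[The Chaplygin ball]
  Consider a balanced ball of unit mass and radius that rolls on a plane with unit normal $n$.
  Here $Q = SO(3) \times \R^{2}$, $G = SE(2)$, $\bar{Q} = \mathbb{S}^{2}$, and $k = 2$.
  Write velocities as $(\omega,\dot{z})$, where $\omega$ is the spatial angular velocity.
  Let $\mathbb{I}$ be the spatial inertia tensor and $\Pi$ the orthogonal projection onto $n^{\perp}$.
  We may identify $T\pi(\omega,\dot{z})$ with $\Pi\omega$.

  The distribution $\D$ is spanned by the fields $X_{\omega} = (\omega, \omega \times n)$ with $\omega$ constant, and $[X_{\omega},X_{\omega'}] = (-\omega \times \omega', 0)$.
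  Moreover $P(\xi,0) = X_{\omega}$, where $(\mathbb{I} + \Pi)\omega = \mathbb{I}\xi$.
  Hence, for $0 \neq \omega \perp n$,
  \begin{equation*}
    \K(X_{n},X_{\omega}) = -\Pi(\mathbb{I} + \Pi)^{-1}(n \times \omega).
  \end{equation*}
  This vector has a negative inner product with $n \times \omega$, so it is not a multiple of $\rho X_{\omega} = \omega$.
  Since $\rho X_{n} = 0$, Eq.~\eqref{eq:reducing} and Remark~\ref{rem:elementary} show that $Q_{*}$ is empty.
  Thus, for every inertia tensor and a generic potential on $\mathbb{S}^{2}$, there is no solution on any open set.
  This is so even though the reduced system is Hamiltonizable, by \citet{BoMa2001}.
\end{example}

\begin{example}[The hypotheses of Theorem~\ref{thm:Chaplygin}]
  Genericity is needed for the existence of $f$.
  In Example~\ref{ex:Beltrami}, an invariant section $\sum \gamma_{i}(x)\eps^{i}$ has $\dD\gamma = 0$ if and only if the vector field $(\gamma_{1},\gamma_{2},\gamma_{3})$ equals its curl.
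  So $\gamma = \sin(x^{3})\,\eps^{1} + \cos(x^{3})\,\eps^{2}$ is a global solution for $V = 0$, although Eq.~\eqref{eq:f} fails everywhere.

  Genericity is also needed for the invariance of $\gamma$.
  Let $G = SO(\bar{n})$ act by right translations on $Q = SO(\bar{n}+1)$ with a bi-invariant metric, and let $\D$ be orthogonal to the orbits.
  Then $\D$ is bracket-generating, and Eq.~\eqref{eq:f} holds with $f = 1$.
  Brackets of left-invariant sections of $\D$ are vertical.
  So every nonzero left-invariant section of $\M$ is a solution for $V = 0$, and it is not $G$-invariant.

  If $\bar{n} = 2$, then $i_{v}\dD\gamma = 0$ and $v \neq 0$ imply $\dD\gamma = 0$.
  By Lemma~\ref{lem:graph}, arbitrary smooth Cauchy data $\sigma$ with $|\sigma|^{2} < w$ on $\{x = t\}$ then extend to a solution.
  This holds for every potential, whether or not the data are invariant or $f$ exists.
  Finally, if $Q = \bar{Q} \times \R$ is a Riemannian product with $G = \R$ and $\D = T\bar{Q}$, then any smooth one-parameter family of solutions on $\bar{Q}$ with the same energy is a solution on $Q$.
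  So the bracket-generating property cannot be omitted either.
\end{example}

\section{Conclusion and Future Work}
For a generic invariant potential, the local solvability of the nonholonomic Hamilton--Jacobi equation depends only on the kinetic energy, the constraints, and the symmetry.
When $k \ge 3$, one checks Eq.~\eqref{eq:reducing}.
If it fails on every open set, there are no solutions.
Where it holds, Eq.~\eqref{eq:reducedHJ} produces solutions, and for bracket-generating Chaplygin systems it produces all of them.

Two questions are not settled here:
\begin{itemize}
\item {\em Non-invariant solutions beyond Chaplygin systems}:
  Theorem~\ref{thm:existence} takes them into account, but Theorem~\ref{thm:reduction} describes only the invariant ones.
  Non-invariant solutions can exist for every potential, as the case $\D = TQ$ shows, and it would be useful to describe them in general.
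  \smallskip
\item {\em Special potentials}:
  Our converse results do not decide the case of one given potential, such as $V = 0$.
  Example~\ref{ex:Beltrami} shows that this problem includes the study of Beltrami fields of prescribed length.
\end{itemize}

\appendix

\section{A Transversality Lemma}
\label{sec:transversality}
The following argument is of a standard type; see \citet{ScSt2007} for a related one.
Let $(x,y) \in \R \times \R^{\bar{n}-1}$ be a chart of $\bar{Q}$.
Let $\zeta \in \R^{N}$ be a variable whose first $\bar{n}$ entries are $(x,y)$, and let $u[w]$ be the list of the derivatives $\partial_{y}^{I}w(x,y)$ with $|I| \le 2$.

\begin{lemma}
  \label{lem:transversality}
  Let $F(\zeta,u) \in \R^{N}$ and $\Phi(\zeta,u) \in \R$ be smooth on an open set, and let the first component of $F$ be $1$.
  For generic $V \in C^{\infty}(\bar{Q})$, the following holds for every $E \in \R$, with $w = 2(E - V)$.
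  If $\zeta(x)$ solves $d\zeta/dx = F(\zeta,u[w])$ on an open interval and $\Phi(\zeta,u[w])$ vanishes along it, then the partial derivatives of $\Phi$ with respect to $u$, of all orders, vanish along it.
\end{lemma}

\begin{proof}
  It suffices to treat the first derivatives, since the result can then be applied to each of the countably many derivatives of $\Phi$ in turn.

  The $j$-th derivative of $\Phi(\zeta,u[w])$ along a solution is a smooth function $\Phi_{j}$ of $\zeta$ and of the $(j+2)$-jet of $w$ at $(x,y)$.
  By induction on $j \ge 1$,
  \begin{equation*}
    \Phi_{j} = \sum_{|I| \le 2} \frac{\partial\Phi}{\partial u_{I}}\;\partial_{x}^{j}\partial_{y}^{I}w + R_{j},
  \end{equation*}
  where $R_{j}$ involves only derivatives of $w$ of order less than $j$ in $x$.
  In the space of pairs consisting of $\zeta$ and an $(N+4)$-jet at $(x,y)$, consider the set
  \begin{equation*}
    \Sigma \defeq \{ \partial_{u}\Phi \neq 0,\ \Phi_{1} = \dots = \Phi_{N+2} = 0 \}.
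  \end{equation*}
  Where $\partial\Phi/\partial u_{I} \neq 0$, the Jacobian matrix of $(\Phi_{1}, \dots, \Phi_{N+2})$ with respect to the variables $\partial_{x}^{j}\partial_{y}^{I}w$, $1 \le j \le N+2$, is triangular and invertible.
  So $\Sigma$ is a submanifold of codimension $N+2$.
  If the conclusion fails for $V$, then $(\zeta, j^{N+4}w) \in \Sigma$ for some $\zeta$ and $E$.

  Cover $\Sigma$ by countably many compact subsets $K$.
  For each $K$ and each positive integer $l$, consider the set of $V$ such that $(\zeta, j^{N+4}w) \notin K$ for all $\zeta$ and all $|E| \le l$.
  It is open by compactness, and it remains to show that it is dense.
  Given $V$, let $\psi$ range over the space $\mathcal{P}$ of polynomials in $(x,y)$ of degree at most $N+4$.
  The map
  \begin{equation*}
    (\zeta, E, \psi) \mapsto \bigl( \zeta,\ j^{N+4}(2(E - V - \psi)) \bigr)
  \end{equation*}
  is a submersion.
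  So the preimage of $\Sigma$ is a manifold of dimension $(N + 1 + \dim\mathcal{P}) - (N+2) < \dim\mathcal{P}$, and its projection to $\mathcal{P}$ has measure zero.
  Let $\chi$ be a cutoff function, compactly supported in the chart and equal to $1$ near the projection of $K$.
  Then $V + \chi\psi$ belongs to our set for almost all $\psi$, and in particular for arbitrarily small ones.
\end{proof}

\end{document}
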